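\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\newtheorem{openproblem}{Open Problem}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\GS}{\ensuremath{\langle G,S\rangle}}

\title{The Complexity of Straight-line Drawings\\ with a Crossing-free Spanning Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of a question of Angelini et al.: \emph{Can a graph $G$ be drawn with straight-line edges so that no edge of a prescribed subgraph $S$ is involved in a crossing?} We prove that it is complete for the existential theory of the reals, even if $S$ is a spanning tree of radius at most five, and that some positive instances of this kind need a grid of doubly exponential area. If $S$ is spanning and biconnected, the question is NP-complete. Since it is known to be polynomial if $S$ is spanning and triconnected, its complexity is now known for every level of connectivity.
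\end{abstract}

\section{Introduction}

When a graph cannot be drawn without crossings, one may still hope to keep the crossings away from its most important edges. Angelini, Binucci, Da Lozzo, Didimo, Grilli, Montecchiani, Patrignani, and Tollis~\cite{abd} turned this into the following problem: \emph{Given a graph $G$ and a subgraph $S$, is there a straight-line drawing of $G$ in which every edge of $S$ is uncrossed?} They call such a drawing \emph{compatible}. They showed that one always exists if $S$ is a spanning spider, caterpillar, or BFS-tree, that this fails for other spanning trees, and that the problem is polynomial if $S$ is spanning and triconnected. They asked for its complexity when $S$ is a spanning tree (their Open Problem~1), a biconnected spanning subgraph, or an arbitrary subgraph (their Open Problem~2).

Several neighboring problems have been settled. If edges may be curves, the problem is polynomial, as shown by Schaefer~\cite{sch}; Hong and Nagamochi~\cite{hn} gave a linear-time algorithm. Schaefer also proved that the straight-line problem is complete for the existential theory of the reals, \ER, if each edge of $S$ may be crossed \emph{once}. He left open the original problem, under the name \emph{geometric partial planarity}, and it is listed as open in the \ER\ compendium~\cite[CG-Open8]{scm}. To our knowledge, not even NP-hardness was known. Nagamochi~\cite{nag}, extending work of Thomassen~\cite{tho} on 1-plane graphs, solved the case in which $S$ is spanning and biconnected and the embedding is part of the input.

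\smallskip
We answer all three questions of Angelini et al. Namely:

\smallskip\noindent{\bf\em (i)} The problem is \ER-complete, even if $S$ is a spanning tree of radius at most five (Theorem~\ref{th:tree}). For spanning trees, the grid area needed by $n$-vertex positive instances is $2^{2^{\Theta(n)}}$ in the worst case (Theorem~\ref{th:area}).

\smallskip\noindent{\bf\em (ii)} If $S$ is spanning and biconnected, the problem is NP-complete, and area $2^{O(n\log n)}$ suffices for every positive instance (Theorem~\ref{th:bic}).

\smallskip
The reduction in~\cite{sch}, like many others, traps a vertex in each cell of a line arrangement. This is impossible with a spanning tree, which must reach every vertex without being crossed. We use instead cyclic sequences of thin triangles, each containing the base of the next. Such a sequence can close up only if a certain product of magnification factors exceeds one. Many sequences can be arranged as a pinwheel, in which every vertex remains accessible from the outside.

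Section~\ref{se:prel} fixes the terminology. Sections~\ref{se:trees} and~\ref{se:bic} treat trees and biconnected subgraphs, and Section~\ref{se:concl} lists some remaining questions.

\section{Preliminaries and Definitions}\label{se:prel}

Graphs are simple. In a straight-line drawing the vertices are distinct points, and no vertex lies in the interior of an edge. Given positions for the vertices, a segment between two vertices is \emph{free} if it is disjoint from every edge of $S$ with which it shares no end-vertex. A drawing of \GS\ is \emph{compatible} if all edges of $G$ are free. Freeness survives small perturbations, so we can always pass to \emph{general position}, where no three vertices are collinear. A \emph{grid drawing} has integer coordinates, and its \emph{area} is that of its bounding box.

We write $[p,q,r]$ for twice the signed area of the triangle $pqr$. ``Inside'' always means in the interior. The following fact is immediate.

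\begin{property}\label{pr:barrier}
In a compatible drawing, if an edge of $S$ has one end-vertex inside a $3$-cycle of $G$, then its other end-vertex is inside that cycle or belongs to it.
\end{property}

The class \ER\ consists of the problems reducible in polynomial time to the solvability of a system of polynomial equations and inequalities over the reals. It contains NP and is contained in PSPACE~\cite{scm}. Our problem is in \ER, since freeness is expressed by the signs of the polynomials $[p,q,r]$.

A \emph{quadratic system} is a set of inequalities $f_1+f_2+f_3<f'_1+f'_2+f'_3$ in positive real variables, where each term is a product of two (possibly equal) variables. Deciding whether it has a solution is \ER-hard. Indeed, it is \ER-hard to decide whether there are points in the plane with a prescribed nonzero sign of $[p,q,r]$ for every triple~\cite{mnev,shor}. The points may be translated into the positive quadrant, and each sign condition is an inequality of the above form.

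\section{Spanning Trees}\label{se:trees}

Section~\ref{ss:sweeps} shows how a tree can force the angular order of some vertices around another one. Section~\ref{ss:rounds} brings quadratic systems into a form suited to the reduction, which is given in Section~\ref{ss:red}. Section~\ref{ss:area} derives the area bound.

\subsection{Forcing Angular Orders}\label{ss:sweeps}

The first lemma is in the spirit of the case analysis in~\cite[Lemma~1]{abd}.

\begin{lemma}\label{le:clique}
Consider a compatible drawing in general position, and four or more neighbors of a vertex $v$ in $S$ that form a clique of $G$. They lie in an angle smaller than $\pi$ at $v$. If $n,n'$ are the two extreme ones, the others lie inside the triangle $vnn'$.
\end{lemma}

\begin{proof}
If a neighbor lies in the convex angle between two others $n,n'$, it lies inside $vnn'$, since its edge to $v$ does not cross $nn'$. It remains to exclude that $v$ is inside a triangle $n_1n_2n_3$ of neighbors. In that case a fourth neighbor $n_4$ would lie inside, say, $vn_1n_2$, and the edge $n_4n_3$ would cross $vn_1$ or $vn_2$. \qed
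\end{proof}

Let $T$ be a spanning tree of a graph $H$. A \emph{sweep} is a list $(v;z_1,\dots,z_r)$ of distinct vertices, with $r\ge3$. A placement of the vertices \emph{respects} the sweep if the numbers $[v,z_i,z_k]$, for $i<k$ and $(i,k)\ne(1,r)$, are all positive or all negative. In particular, for $1<k<r$, the line $vz_k$ then strictly separates the vertices listed before $z_k$ from those listed after it.

A placement \emph{exposes} a set of sweeps if the following conditions hold, where freeness refers to $T$.
\begin{enumerate}[(a)]
\item For each sweep, the directions from $v$ to $z_1,\dots,z_r$ are distinct and occur in this order within an angle smaller than $\pi$. This angle is the \emph{sector} of the sweep.
\item No edge of $T$ at $v$ enters the interior of a sector at $v$, and distinct sectors at $v$ have disjoint interiors.
\item All edges of $H$ and all segments $vz_k$ of the sweeps are free.
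\end{enumerate}

\medskip\noindent{\bf Algorithm}~\textsc{Add-Combs}. Start with $\GS=\langle H,T\rangle$. For each sweep $(v;z_1,\dots,z_r)$ perform two steps.

\smallskip\noindent\textsc{Step 1:} Add new vertices $q_0,\dots,q_r$, called \emph{teeth}. Join them to $v$ in $S$ and to each other in $G$.

\smallskip\noindent\textsc{Step 2:} A \emph{fan} at a tooth $q$, with a given set of \emph{targets}, consists of three new leaves of $S$ attached to $q$. In $G$, these leaves are also joined to each other, to $v$, and to all targets. Add a fan at $q_0$ and a fan at $q_r$, each having all the other teeth as targets. For $0<i<r$ add two fans at $q_i$, with target sets
\[
L_i=\{q_0,\dots,q_{i-1},z_1,\dots,z_i\}\quad\text{and}\quad R_i=\{q_{i+1},\dots,q_r,z_{i+1},\dots,z_r\}.
\]

\begin{lemma}\label{le:respect}
Every compatible drawing of the resulting pair \GS\ respects all sweeps.
\end{lemma}

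\begin{proof}
Fix a sweep. We show that its numbers $[v,z_i,z_k]$ have the sign of $[v,q_0,q_r]$, which is nonzero because $vq_0q_r$ is a $3$-cycle. A counterexample could be perturbed into one in general position, so we assume general position. By Lemma~\ref{le:clique} there are two teeth $n,n'$ such that the others lie inside $\Delta=vnn'$.

We claim that, \emph{if a tooth $q$ is inside $\Delta$, then all targets of a fan at $q$ lie on the same side of the line $vq$.} By Property~\ref{pr:barrier}, the leaves of the fan are inside $\Delta$. Apply Lemma~\ref{le:clique} at $q$ to these leaves and $v$. As a corner of $\Delta$, vertex $v$ must be extreme. Hence some leaf $l$ lies inside the triangle $qvl'$, for another leaf $l'$. Suppose that the edge from $l$ to a target crosses the line $vq$ at a point $\omega$. This point is not on the edge $vq$. If $q$ is between $v$ and $\omega$, then $l\omega$ lies in the triangle $vl'\omega$ and crosses $ql'$. If $v$ is between $q$ and $\omega$, then $v$ is inside the triangle $nn'\omega$, so $l\omega$ leaves $\Delta$ through $vn$ or $vn'$. In both cases an edge of $S$ is crossed. Thus all targets are on the side of $l$, as claimed.

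For $q$ inside $\Delta$, the line $vq$ separates $n$ from $n'$. So the fans at $q_0$ and $q_r$ give $\{q_0,q_r\}=\{n,n'\}$. Assume $[v,q_0,q_r]>0$. For $0<i<r$ we have $q_0\in L_i$ and $q_r\in R_i$, so $[v,q_i,\cdot\,]$ is negative on $L_i$ and positive on $R_i$. Hence the teeth are in counterclockwise order, and for $1<k<r$ the vector $z_k-v$ is a positive combination of $q_{k-1}-v$ and $q_k-v$. If $i<k$, then $z_i\in L_{k-1}\cap L_k$, and therefore $[v,z_i,z_k]>0$. Symmetrically, $[v,z_k,z_i]>0$ if $i>k$. \qed
\end{proof}

\begin{lemma}\label{le:expose}
If some placement of $H$ in general position exposes the sweeps, then \GS\ has a compatible drawing.
\end{lemma}

\begin{proof}
\textsc{Teeth.} In each sector take a segment that cuts off a triangle of diameter $\varepsilon$ at $v$. Put the teeth on it so that the angular order is
\[
z_1,\ q_0,\ q_1,\ z_2,\ q_2,\ \dots,\ z_{r-1},\ q_{r-1},\ q_r,\ z_r .
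\]
We check that each segment $q_iz_k$ is free for small $\varepsilon$. It runs in the interior of the sector and beyond the cutting segment. By~(b), it therefore misses the edges of $S$ at $v$ that share no end-vertex with it. It also tends to the free segment $vz_k$, which contains no third vertex of $H$, so it misses the edges of $S$ that are incident to neither $v$ nor $z_k$. Similarly, the edges of $H$ stay free. Now move the teeth slightly toward $v$, so that $q_k$ is inside $vq_iq_l$ whenever $i<k<l$. This makes the edges between teeth free. Restore general position.

\smallskip\noindent\textsc{Fans.} For a fan at $q$, choose affine coordinates in which $q=(0,0)$, $v=(0,-1)$, and the targets have positive abscissa. Put the leaves at $l_i=\delta\,(1+\eta i^2,\,i)$, $i=1,2,3$, where $\eta>0$ is small and then $\delta>0$ is small. The edges from the leaves to $v$ and to the targets tend to free segments starting at $q$, and the other new edges shrink to $q$. Moreover, apart from $q$ and $v$, all these edges lie strictly on one side of the line $qv$, and a second fan at $q$ lies on the other side. So we only have to check that they avoid the edges $ql_k$ of their own fan.

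Magnify by $1/\delta$ and let $\delta\to0$. The edges to the targets become rays heading to the right, which avoid these edges for small $\eta$. The edge $l_iv$ becomes a ray heading straight down. It passes to the right of $ql_k$ for $k<i$ and below $ql_k$ for $k>i$. Finally, $l_2$ is inside $ql_1l_3$, so the edges between leaves are free. A last perturbation gives general position. \qed
\end{proof}

\subsection{Round Systems}\label{ss:rounds}

Let
\[
g_1(t)=\frac{t}{1+t},\qquad g_2(t)=\frac1t,\qquad g_3(t)=1+t .
\]
A \emph{round system} has a triple of variables $(y_{1,r},y_{2,r},y_{3,r})$ for each \emph{round} $r\in\{\pm1,\dots,\pm m\}$. Each variable $y$ is required to have a \emph{pivot} round $r(y)$ such that
\begin{equation}\label{eq:pivot}
y_{1,r(y)}=y_{2,r(y)}=y,\qquad y_{1,r}=y\ \Rightarrow\ r\ge r(y),\qquad y_{2,r}=y\ \Rightarrow\ r\le r(y).
\end{equation}
A \emph{solution} gives each variable $y$ a value $t_y>0$ so that $\rho_r\rho_{-r}>1$ for all $r$, where $\rho_r=\prod_{j=1}^3 g_j(t_{y_{j,r}})$.

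\begin{lemma}\label{le:rounds}
From a quadratic system with $N$ inequalities one can compute, in polynomial time, a round system with $O(N)$ rounds on a larger set of variables. The solutions of the former are exactly the restrictions of the solutions of the latter.
\end{lemma}

\begin{proof}
Replace each inequality $f_1+f_2+f_3<f'_1+f'_2+f'_3$ by the following ones, where $\beta,a_k,b_k,c_k,d_k$ are new variables and $k$ is taken modulo $3$:
\[
f_k<\beta a_k,\qquad \beta b_k<f'_k,\qquad (1+c_k)a_k<(1+d_k)b_k,\qquad d_kb_k<c_{k+1}a_{k+1}.
\]
Summing the last two families gives $\sum a_k<\sum b_k$, and hence the original inequality. Conversely, if that inequality holds, take $\beta=1$ and choose $a_k>f_k$ and $b_k<f'_k$ with $\sum a_k<\sum b_k$. There are positive numbers $A_k$ with $A_k+a_k-b_k<A_{k+1}$ for all $k$. Put $c_k=A_k/a_k$, and take $d_k$ slightly smaller than $A_{k+1}/b_k$.

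Each of the $N'=12N$ new inequalities says that a product of two quotients, each of the form $a/c$ or $(1+a)/(1+c)$, exceeds one. Give every variable $v$ a twin $\hat v$. Encode the two quotients of the $i$-th inequality in the rounds $i$ and $-i$, using the triple $(a,\hat c,a)$ for $a/c$ and the triple $(c,\hat c,a)$ for $(1+a)/(1+c)$. In both cases $\rho$ is the quotient multiplied by $c/\hat c$.

For the $i$-th variable $v$, let round $-(N'+i)$ be $(v,v,\hat v)$ and let round $N'+i$ be $(\hat v,\hat v,\hat v)$. These are pivots for $v$ and $\hat v$, respectively, and their joint constraint is $\hat v>v$. Hence every solution of the round system satisfies the $N'$ inequalities. Conversely, a solution of these extends by taking $\hat v$ slightly larger than $v$. \qed
\end{proof}

\subsection{The Reduction}\label{ss:red}

The construction has three \emph{apices} $x_1,x_2,x_3$, with indices modulo $3$, and a vertex for each variable. Each factor $g_j(t_y)$ is represented by a pair of vertices, called a \emph{bar}. The vertex $y$ limits how much wider the bar can look from $x_{j+1}$ than from $x_j$.

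\medskip\noindent{\bf Algorithm}~\textsc{Pinwheel}. The input is a round system.

\smallskip\noindent\textsc{Step 1 (frame):} Create vertices $x_1,x_2,x_3,z,z',w$, and a vertex $y$ for each variable. The tree $T$ gets the path $x_1,x_2,z',x_3,z$, the edge $x_3w$, and all edges $wy$. The graph $H$ consists of $T$ and the four edges $x_1x_3$, $x_1z$, $x_2z$, $x_1z'$.

\smallskip\noindent\textsc{Step 2 (bars):} For each \emph{stage} $j\in\{1,2,3\}$ and each round $r$, create a bar $(j,r)$ with end-vertices $a_{j,r}$ and $b_{j,r}$. Add $x_ja_{j,r}$ to $T$. Also add $x_1b_{1,r}$ if $j=1$, and $a_{j,r}b_{j,r}$ otherwise. The bars form cycles of length six under the \emph{successor} relation
\[
(1,r)\to(2,r)\to(3,r)\to(1,-r).
\]

\smallskip\noindent\textsc{Step 3 (sweeps):} For a bar $(j,r)$, write $a,b$ for its end-vertices, $a^+,b^+$ for those of its successor, $a^-$ for the first end-vertex of its predecessor, and $y$ for $y_{j,r}$. The sweeps of the bar are
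\[
\begin{array}{llll}
j=1:\quad&(a;x_1,b,a^+,b^+,x_2),\quad&(b;x_2,a^+,b^+,y,a);\quad&\\
j=2:&(a;x_3,a^+,b^+,b),&(b;a,x_2,a^+,b^+,x_3),&(a;b,y,x_1);\\
j=3:&(a;b,a^+,b^+,x_1,a^-),&(b;x_1,a^+,b^+,a),&(a;x_3,y,b).
\end{array}
\]
The sweeps of the frame are
\[
(z;x_3,w,x_2,x_1),\qquad(x_1;z,w,x_3,a_{1,m}),\qquad(z';x_2,x_1,x_3),\qquad(x_2;z',x_3,z),
\]
and $(x_2;a_{2,r},b_{2,r},a_{2,r'})$ for any two consecutive rounds $r<r'$.

\smallskip\noindent\textsc{Step 4:} Obtain \GS\ by Algorithm~\textsc{Add-Combs}.

\medskip
Both directions of the proof use the same coordinates. Suppose that $[x_1,x_2,x_3]>0$, and let $\alpha_1,\alpha_2,\alpha_3$ be the barycentric coordinates of the triangle $\Delta=x_1x_2x_3$. Inside $\Delta$ put
\[
u_j=\log(\alpha_{j+1}/\alpha_{j+2}).
\]
These are the classical coordinates for the web formed by three pencils of lines: $u_1+u_2+u_3=0$, and the level sets of $u_j$ are the lines through $x_j$.

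Let $ab$ be a bar of stage $j$ inside $\Delta$, let $p$ be a point of it, and suppose that
\begin{equation}\label{eq:y}
\alpha_1(y)>0,\qquad\alpha_2(y)<0,\qquad\alpha_3(y)>0 .
\end{equation}
Put $Y_i=\alpha_i(y)/\alpha_i(p)$, $P=Y_3-Y_1$, and $Q=Y_1-Y_2$. Then $Q>0$ and $P+Q>0$, which means that $[p,x_3,y]>0$ and $[p,y,x_1]>0$. Define
\begin{equation}\label{eq:theta}
\theta_y(p)=\frac PQ=\frac{\alpha_3(y)-\alpha_1(y)\,e^{u_2(p)}}{\alpha_1(y)\,e^{u_2(p)}+|\alpha_2(y)|\,e^{-u_1(p)}} .
\end{equation}
Let $\ell=[a,b,\cdot\,]$ and $\lambda_i=\alpha_i(p)\,\ell(x_i)$. Then $\sum\lambda_i=\ell(p)=0$, and along the bar $\sum\lambda_i\,d\log\alpha_i=0$. Eliminating $\lambda_{j+2}$ gives $du_{j+1}/du_j=\lambda_{j+1}/\lambda_j$. We call $\gamma=|\lambda_{j+1}/\lambda_j|$ the \emph{gain} of the bar at $p$. The intended signs of $\ell$ are as follows.
\begin{equation}\label{eq:signs}
\begin{array}{c|ccc}
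&\ \ell(x_j)\ &\ \ell(x_{j+1})\ &\ \ell(y)\ \\\hline
j=1\ &-&+&+\\
j=2\ &-&-&+\\
j=3\ &-&+&-
\end{array}
\end{equation}

\begin{lemma}\label{le:gain}
Let $\ell(x_j)$ and $\ell(x_{j+1})$ have the signs in~\eqref{eq:signs}. If $j=2$, assume also that $\theta_y(p)>0$. Then $\ell(y)$ has the sign in~\eqref{eq:signs} if and only if $\gamma<g_j(\theta_y(p))$.
\end{lemma}

\begin{proof}
We have $\ell(y)=\sum Y_i\lambda_i$. Since $\sum\lambda_i=0$, this gives
\begin{equation}\label{eq:ly}
\ell(y)=-P\lambda_1-(P+Q)\lambda_2=-Q\lambda_2+P\lambda_3=(P+Q)\lambda_3+Q\lambda_1 .
\end{equation}
For $j=1,2,3$ the sign condition thus reads $\gamma<P/(P+Q)$, $\gamma<Q/P$, and $\gamma<(P+Q)/Q$, respectively. \qed
\end{proof}

\begin{lemma}\label{le:sound}
If \GS\ has a compatible drawing, then the round system has a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:respect}, the drawing respects all sweeps.

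\smallskip\noindent\textsc{Nesting.} Consider a bar $ab$ of stage $j$, and let $c\in\{a^+,b^+\}$. By the first two sweeps of the bar, the line $ac$ separates $b$ from $x_{j+1}$, and the line $bc$ separates $a$ from $x_{j+1}$. Hence the successor lies inside the triangle $abx_{j+1}$. So every bar lies inside the convex hull of all bars and apices, and this hull is the triangle $\Delta=x_1x_2x_3$. After a reflection, $[x_1,x_2,x_3]>0$.

\smallskip\noindent\textsc{Frame.} The sweep at $x_1$ gives $\alpha_2(z)<0$. The sweep at $z$ shows that $\alpha_1(z)$ and $\alpha_3(z)$ have the same sign, so both are positive. In the same way, $(x_2;z',x_3,z)$ and the sweep at $z'$ give $\alpha_1(z')<0<\alpha_2(z'),\alpha_3(z')$. The sweeps at $z$ and $x_1$ also place $w$ inside the $3$-cycle $x_1x_3z$. By Property~\ref{pr:barrier} every $y$ is inside it, so~\eqref{eq:y} holds.

The edge $x_1z'$ traverses $\Delta$ along a level set $u_1=c_1$, and $x_2z$ traverses it along a level set $u_2=c_2$. The end-vertices of a bar of stage $j$ are joined to $x_j$ by paths of $S$ within $\Delta$, and these paths cross neither edge. Hence $u_2<c_2$ on stage~1, $u_1>c_1$ on stage~2, and $u_1<c_1$, $u_2>c_2$ on stage~3. Together with nesting, this gives
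\begin{equation}\label{eq:zones}
\text{stage 1: }u_1<c_1,\ u_2<c_2;\qquad\text{stage 2: }u_1>c_1,\ u_2<c_2;\qquad\text{stage 3: }u_1<c_1,\ u_2>c_2 .
\end{equation}

\noindent\textsc{Signs.} We verify~\eqref{eq:signs}, using that $\ell(a^+)$ has the sign of $\ell(x_{j+1})$.
\begin{itemize}
\item $j=1$. By the first sweep, the line $ab$ separates $x_1$ from $x_2$. By the second, $y$ and $a^+$ are on the same side of it. So~\eqref{eq:signs} holds for $\ell$ or for $-\ell$, which is enough for Lemma~\ref{le:gain}.
\item $j=2$. Since $[b,x_2,x_3]>0$, the second sweep gives $\ell(x_2)<0$ and $\ell(a^+)<0$. Since $[a,y,x_1]>0$, the third gives $\ell(y)>0$.
\item $j=3$. By~\eqref{eq:zones}, $u_1(a^-)>u_1(a)$, that is, $[a,x_1,a^-]>0$. So the first sweep gives $\ell(x_1)>0$. Since $[a,x_3,y]>0$, the third gives $\ell(y)<0$. Then $\ell(x_3)<0$ by~\eqref{eq:ly}.
\end{itemize}
On stage~2, the inequality $\ell(x_2)<0$ means $u_2(a)<u_2(b)$. By the sweeps at $x_2$, the $u_2$-ranges of the bars $(2,r)$ are therefore disjoint and increase with $r$.

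\smallskip\noindent\textsc{Closing a cycle.} Parametrize each bar of stage $j$ by $u_{j+1}$. Projection from $x_j$ maps this bar into the relative interior of its predecessor. It preserves $u_j$, so its derivative is $\lambda_j/\lambda_{j+1}$, whose sign depends only on $j$. Each stage occurs twice in a cycle of bars. Hence the six projections of a cycle compose to an increasing smooth map of a closed interval into its interior. At the smallest fixed point of this map, the derivative is at most one. The orbit of that point gives a point $p_{j,r}$ on each bar $(j,r)$ of the cycle, and the gains $\gamma_{j,r}$ at these points satisfy
\begin{equation}\label{eq:prod}
\prod_{j=1}^3\gamma_{j,r}\,\gamma_{j,-r}\ge1 .
\end{equation}
Moreover, $u_2(p_{1,r})=u_2(p_{2,r})$, and this value increases with $r$.

\smallskip\noindent\textsc{The solution.} For a variable $y$, let $o_y$ be the point with $u_1=c_1$ and $u_2=u_2(p_{1,r(y)})$, and set $t_y=\theta_y(o_y)$. Lemma~\ref{le:gain} for the bar $(1,r(y))$ shows that the numerator in~\eqref{eq:theta} is positive at $p_{1,r(y)}$. Hence it is positive at $o_y$, and $t_y>0$.

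Let $y_{j,r}=y$ and $p=p_{j,r}$. If $j=2$, then~\eqref{eq:pivot} and~\eqref{eq:zones} give $u_1(p)>u_1(o_y)$ and $u_2(p)\le u_2(o_y)$. By~\eqref{eq:theta}, $\theta_y(p)\ge t_y>0$. If $j\in\{1,3\}$, they give $u_1(p)<u_1(o_y)$ and $u_2(p)\ge u_2(o_y)$, so $-1<\theta_y(p)\le t_y$. Since $g_2$ is decreasing and $g_1,g_3$ are increasing, in all cases Lemma~\ref{le:gain} yields
\begin{equation}\label{eq:bound}
\gamma_{j,r}<g_j(\theta_y(p))\le g_j(t_y).
\end{equation}
With~\eqref{eq:prod}, this gives $\rho_r\rho_{-r}>1$. \qed
\end{proof}

\begin{lemma}\label{le:complete}
If the round system has a solution, then \GS\ has a compatible drawing.
\end{lemma}

\begin{proof}
The constraints are strict, so we may assume that the values $t_y$ are distinct. We construct a placement that exposes the sweeps, and then apply Lemma~\ref{le:expose}.

\smallskip\noindent\textsc{Frame.} Take a triangle $\Delta=x_1x_2x_3$ with $[x_1,x_2,x_3]>0$ and centroid $o$. In barycentric coordinates, put $z=(2,-1,2)/3$ and $z'=(-1,2,2)/3$. Then $x_1x_2z'x_3z$ is a convex pentagon, and $x_1z'$ and $x_2z$ meet at $o$. Put $w$ inside the triangle spanned by $x_3$, $z$, and the midpoint of $x_1x_3$. Put each $y$ on the ray from $o$ through $(1,0,1+t_y)/(2+t_y)$, at the point with $\alpha_2=-\eta$. For small $\eta>0$, condition~\eqref{eq:y} holds, $y$ is on the same side of $x_2z$ as $w$, and the segment $oy$ meets the tree of Step~1 only in $y$. Also, $\theta_y(o)=t_y$.

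\smallskip\noindent\textsc{Skeleton.} The map $u=(u_1,u_2,u_3)$ is a diffeomorphism from the interior of $\Delta$ onto the plane $u_1+u_2+u_3=0$. Its differential at $o$ sends the directions toward $x_1,x_2,x_3$, and $y$ to
\[
X_1=(0,-1,1),\quad X_2=(1,0,-1),\quad X_3=(-1,1,0),\quad W_y=(-1-t_y,\ t_y,\ 1).
\]
No $W_y$ is parallel to an $X_j$. In this plane, define points $B_{j,r}$ by
\[
\begin{array}{lll}
B_{1,r}:\quad&u_1=-K-Mr,\quad&u_2=-K+2r,\\
B_{2,r}:&u_2=-K+2r,&u_3=-K-r,\\
B_{3,r}:&u_3=-K-r,&u_1=-K+Mr,
\end{array}
\]
where $M$ is large and then $K$ is large. The \emph{tether} of $B_{j,r}$ is the ray from it in direction $X_j$. Its \emph{sight rays} have the directions $X_{j+1}$ and $W_{y_{j,r}}$, and also $X_1$ if $j=2$. The sight ray in direction $X_{j+1}$ contains the point of the successor, together with its tether. We claim that, with this exception, the tether of a point meets no tether or sight ray of another point.

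The points of stage $1$, $2$, $3$ lie on a level line of $2u_1+Mu_2$, of $u_2+2u_3$, and of $u_1+Mu_3$, respectively. Each of these forms is negative on the tether direction of its stage. It is positive on the sight directions, provided that $M>1+t_y$ and $Mt_y>2(1+t_y)$ for all $y$. This proves the claim within a stage.

To compare different stages, divide by $K$ and let $K\to\infty$. The three stages shrink to $C_1=(-1,-1,2)$, $C_2=(2,-1,-1)$, and $C_3=(-1,2,-1)$, and their tethers become the three disjoint rays $\{u_j=-1,\ u_{j+1}\le-1\}$. There are three kinds of sight rays.
\begin{itemize}
\item After its starting point, a ray in direction $W_y$ stays in $\{u_2>-1,\ u_3>-1\}$, which meets no tether.
\item The ray from $C_2$ in direction $X_1$ has $u_1=2$, so it misses the tethers of stages $1$ and $3$.
\item The ray from $C_j$ in direction $X_{j+1}$ has $u_{j+1}=-1$, so it misses the tether of stage $j+2$, on which $u_{j+1}\ge2$.
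\end{itemize}
Disjoint non-parallel rays remain disjoint under small translations, so these conclusions hold for large $K$. Finally, the tethers of stage $j+1$ have pairwise distinct values of $u_{j+1}$, so a sight ray in direction $X_{j+1}$ meets only one of them. This proves the claim. Note also that no tether meets the lines $u_1=0$ and $u_2=0$.

Put $p_{j,r}=u^{-1}(\kappa B_{j,r})$, and replace each tether and sight ray by the segment from $p_{j,r}$ to the corresponding vertex. Magnified by $1/\kappa$ about $o$, these segments converge, as $\kappa\to0$, to a linear image of the rays. The exceptional containments hold exactly, since the level sets of $u_j$ are lines. So for small $\kappa$ the claim holds for the segments, apart from common apices. The segments meet the tree of Step~1 only at their far ends, and the tethers do not cross $x_1z'$ or $x_2z$. Fix $\kappa$ so small that, in addition, the numbers $\theta_y(p_{j,r})$ are positive and all constraints remain true with these numbers in place of $t_y$.

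\smallskip\noindent\textsc{Bars.} For each bar $e=(j,r)$, with $p=p_{j,r}$, choose $0<\gamma_e<g_j(\theta_y(p))$ so that the product of these numbers along each cycle exceeds one. Take the directed line through $p$ that has gain $\gamma_e$ at $p$ and the signs~\eqref{eq:signs} at $x_j$ and $x_{j+1}$. By Lemma~\ref{le:gain}, it also has the intended sign at $y$.

Since the products exceed one, there are $\omega_e>0$ with $\omega_{e^+}/\gamma_{e^+}<\omega_e$, where $e^+$ is the successor of $e$. Draw $e$, from $a$ to $b$, as the part of its line on which $|u_{j+1}-u_{j+1}(p)|\le\delta\omega_e$. On $e^+$ the same deviation is at most $\delta\omega_{e^+}/\gamma_{e^+}+O(\delta^2)$. Hence, for small $\delta$, the bar $e^+$ lies inside the triangle $abx_{j+1}$, and its line separates $e$ from $x_{j+1}$. In particular, $[a,a^+,b^+]>0$ and $[b,a^+,b^+]>0$.

\smallskip\noindent\textsc{Conditions (a) and (b).} Let $d=b-a$. Seen from $p$, the vertex $y$ lies between the direction of $x_3$ and the direction opposite to $x_2$. Together with~\eqref{eq:signs}, this gives the following counterclockwise cyclic orders of directions at $p$, where $p^-$ is the skeleton point of the predecessor:
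\[
j=1:\ \ x_1,d,x_2,y,-d;\qquad j=2:\ \ x_2,x_3,d,y,x_1,-d;\qquad j=3:\ \ x_3,y,d,x_1,p^-,-d .
\]
The directions from $a$ and $b$ to $a^+$ and $b^+$ point into the triangle $abx_{j+1}$, and they tend to the direction of $x_{j+1}$. Thus each sweep of a bar is listed counterclockwise within an angle smaller than $\pi$. Its sector has no edge of $T$ at its center in the interior, and two sectors at $a$ share only the direction of $b$.

For the sweeps of the frame, the conditions follow from the convexity of the pentagon, the choice of $w$, and two observations. First, $a_{1,m}$ has the least $u_1$ on stage~1. Second, on stage~2 we have $u_2(a_{2,r})<u_2(b_{2,r})<u_2(a_{2,r'})<0$ for $r<r'$.

\smallskip\noindent\textsc{Condition (c).} The required segments between vertices of the frame are free by construction. Every other required segment has an end-vertex in a bar $e$, and as $\delta\to0$ it tends to a part of the tether or of a sight segment of $e$. (We assign $aa^-$ to the predecessor.) By the claim, it only has to be checked against the edges of $T$ created in Step~2 for $e$ and for $e^+$.

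The edges created for $e^+$ lie inside $abx_{j+1}$, except for the apex, and on or beyond the line $a^+b^+$. So they do not obstruct the segments from $a$ and $b$ to $a^+$, $b^+$, and $x_{j+1}$. Now consider the edges created for $e$. If $j=1$, they leave the line $ab$ on its negative side, while the other required segments lie on this line or leave it on the positive side. If $j\ne1$, only $ax_j$ could obstruct a segment, and only one starting at $b$. Such a segment either ends at $a$ or $x_j$, or lies in the triangle $abx_{j+1}$ and avoids $a$. Since this triangle meets $ax_j$ only in $a$, the segment is free.

All these conditions survive a small perturbation into general position, so Lemma~\ref{le:expose} applies. \qed
\end{proof}

\begin{theorem}\label{th:tree}
Deciding whether \GS\ has a straight-line compatible drawing is \ER-complete. This holds even if $S$ is a spanning tree of $G$ of radius at most five.
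\end{theorem}

\begin{proof}
\textsc{Correctness.} Membership in \ER\ was noted in Section~\ref{se:prel}. By Lemmas~\ref{le:rounds}, \ref{le:sound}, and~\ref{le:complete}, a quadratic system is solvable if and only if the pair built from it is a positive instance. Every vertex of $T$ is within distance three of $z'$, and Algorithm~\textsc{Add-Combs} attaches trees of height two. So $S$ is a spanning tree of radius at most five.

\smallskip\noindent\textsc{Time and size.} A system with $N$ inequalities gives $O(N)$ sweeps, each with $r\le5$. Hence $G$ has $O(N)$ vertices and edges, and it is computed in polynomial time. \qed
\end{proof}

\subsection{Area Requirement}\label{ss:area}

\begin{theorem}\label{th:area}
Every positive instance with $n$ vertices has a compatible grid drawing of area $2^{2^{O(n)}}$. There are arbitrarily large positive instances, with $S$ a spanning tree, all of whose compatible grid drawings have area $2^{2^{\Omega(n)}}$.
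\end{theorem}

\begin{proof}
Any $n$ points in general position can be replaced by points of a grid of side $2^{2^{O(n)}}$ without changing the orientation of any triple~\cite{gps}. This gives the upper bound.

For the lower bound we use repeated squaring, as in~\cite{gps}. The quadratic system
\[
3\xi^2<3\xi\xi_0,\qquad 3\xi\xi_0<\xi_0^2+2\xi^2,\qquad 3\xi_i^2<3\xi\xi_{i+1}\quad(0\le i<N)
\]
is solvable. It forces $\xi_0/\xi>2$, and hence $\xi_N/\xi>2^{2^N}$. The corresponding pair has $n=O(N)$ vertices. Take a compatible grid drawing of area $A$, and follow the proof of Lemma~\ref{le:sound}, which does not assume general position. Every nonzero value $|[p,q,r]|$ of three vertices lies in $[1,A]$. So the barycentric coordinates lie in $[1/A,1]$ on every bar, and every gain is at least $A^{-2}$. Applied to the bars $(1,r(y))$ and $(2,r(y))$, inequality~\eqref{eq:bound} gives $A^{-2}<t_y<A^2$ for every $y$. By Lemma~\ref{le:rounds}, $A^4>2^{2^N}$. \qed
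\end{proof}

\section{Spanning Biconnected Subgraphs}\label{se:bic}

In this section $S$ is spanning and biconnected, and we call the edges of $G$ not in $S$ \emph{chords}. Membership in NP can be derived from Nagamochi's test for a fixed embedding~\cite{nag}. We give a direct proof, which also bounds the area. As in straight-line drawings of hierarchical graphs~\cite{efln}, the heights of the vertices are fixed in advance.

\begin{lemma}\label{le:np}
If $S$ is spanning and biconnected and \GS\ has a compatible drawing, then it has a compatible grid drawing of width $2^{O(n\log n)}$ and height less than $n$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a compatible drawing in general position. By adding the edges of its convex hull to $G$ and $S$, we may assume that every chord lies in an inner face of $S$. Let $st$ be an outer edge, and let $h$ be an $st$-numbering of $S$. We use the following standard facts~\cite{dett}. The plane graph $S$ can be drawn with monotone curves and with each vertex $v$ at height $h(v)$. Each face $f$ is bounded by a left and a right monotone path from its lowest vertex $s_f$ to its highest vertex $t_f$; we call its other vertices \emph{lateral}. Each vertex other than $s,t$ is lateral in exactly two faces, one on its left and one on its right.

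\smallskip\noindent\textsc{A linear system.} We keep these heights and look for abscissae $x(v)$. Consider an inner face $f$, an edge $ab$ of $G$ in $f$ or on its boundary, and a vertex $p$ of $f$ with $h(a)<h(p)<h(b)$. We require that $p$ is strictly to the left of $ab$ if it is on the left path, and strictly to the right otherwise. This is a homogeneous linear inequality $L(x)>0$ with integer coefficients of absolute value at most $n$. A solution draws each inner face as a correctly oriented monotone polygon containing its chords, so it gives a compatible drawing. If a solution exists, Cramer's rule provides an integer one of magnitude $2^{O(n\log n)}$.

Suppose that there is none. By Gordan's theorem, a positive combination of some of the forms $L$ vanishes identically. Call their triples $(a,p,b)$ \emph{active}, and let $F_f$ be the part of the combination that belongs to $f$.

\smallskip\noindent\textsc{A potential.} For $p$ lateral in $f$, let $k_{f,p}(x)$ be the change of the slope $dx/dh$ at $p$, with the sign that is positive at a convex corner. Let $x^{f,p}$ draw $f$ as a triangle with corners $s_f,p,t_f$ and with $k_{f,p}=1$. On $f$, any $x$ differs from $\sum_pk_{f,p}(x)\,x^{f,p}$ by an affine function of $h$, and every $L$ vanishes on such functions. Hence
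\[
F_f=\sum_p\psi_f(p)\,k_{f,p},\qquad\text{where }\psi_f(p)=F_f(x^{f,p})\ge0 .
\]
Here $\psi_f(p)>0$ exactly if some active triple of $f$ does not lie on a single side of the triangle $x^{f,p}$. In particular, this holds if $p$ is the middle vertex of an active triple of $f$. Put $\psi_f=0$ at $s_f$ and $t_f$, and on the whole outer face.

Direct the edges upward. For an edge $e$, let $l(e)$ and $r(e)$ be the faces on its left and right, and let $d_e$ denote the increment along $e$. Summation by parts gives
\[
0\equiv\sum_fF_f(x)=\sum_e\frac{d_e\psi_{l(e)}-d_e\psi_{r(e)}}{d_eh}\;d_ex .
\]
So the coefficients on the right form a circulation. By planarity they equal $c_{r(e)}-c_{l(e)}$ for some numbers $c_f$, with $c_f=0$ for the outer face. Thus $\psi_f+c_fh$ has the same increment along $e$ for both faces at $e$. These increments sum to zero around each face. Integrating their negatives, we obtain a function $\varphi$ on the vertices that vanishes on the outer cycle and satisfies
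\[
\varphi=A_f(h)-\psi_f\quad\text{on each face }f,
\]
where $A_f$ is the affine function that interpolates $\varphi$ at $s_f$ and $t_f$.

The highest vertex at which $\varphi$ is maximum cannot be lateral in a face $f$, since then $t_f$ would be a higher one. Hence $\varphi\le0$. Also $\varphi\not\equiv0$, because some $\psi_f(p)$ is positive. Let $Z=\{v:\varphi(v)=0\}$. Since $\varphi\le0\le\psi_f$, we have:
\begin{equation}\label{eq:Z}
\text{if a lateral vertex of $f$ is in $Z$, then $s_f,t_f\in Z$, and $\varphi=-\psi_f$ on $f$.}
\end{equation}

\noindent\textsc{The contradiction.} Let $C$ be a component of $S-Z$, and let $q\in Z$ have a higher neighbor in $C$. We claim that $q$ is the lowest neighbor of $C$. This is clear if $q=s$. Otherwise, by repeated use of~\eqref{eq:Z}, there are two upward curves from $q$ to $t$ that meet $S$ only in $Z$, one starting in the left face of $q$ and one in its right face. They enclose the upward edges at $q$, and hence $C$, which proves the claim. Symmetrically, a vertex of $Z$ with a lower neighbor in $C$ is the highest neighbor of $C$. As $S$ is biconnected, $C$ has exactly two neighbors $u,v$.

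Let $U$ consist of $u$, $v$, and all components of $S-Z$ with these two neighbors. In $\Gamma$, the convex hull of $U$ has a corner $p\notin\{u,v\}$. We contradict this by showing that the angle at $p$ of each incident face $f$ lies in a polygon with vertices in $U$. Note that $f$ is an inner face, as $p\notin Z$.

The assertion is clear if all vertices of $f$ are in $U$. Otherwise, the boundary of $f$ contains $u$, $v$, and a third vertex of $Z$. One of the three, say $q$, is lateral. By~\eqref{eq:Z}, $\psi_f(q)=0<\psi_f(p)$. The first relation shows that each active triple of $f$ lies on one monotone path of $f$. The second then shows that some active triple has an edge $ab$ with $p$ strictly between $a$ and $b$ on that path. This triple makes $\psi_f$ positive, and hence $\varphi$ negative, at all vertices strictly between $a$ and $b$. So the subpath from $a$ to $b$ lies in $U$, and together with $ab$ it bounds the required polygon. \qed
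\end{proof}

For hardness we reduce from the following NP-complete problem~\cite{lov}: given triples of Boolean variables, is there an assignment under which no triple is constant? A constant triple will produce Thomassen's W-configuration~\cite{tho}.

\medskip\noindent{\bf Algorithm}~\textsc{Diamond-Chain}. A \emph{diamond} between two \emph{joints} consists of two adjacent \emph{tips} $d,\bar d$, each adjacent to both joints. A \emph{block} from a joint $u$ to a joint $v$ is the series composition of an edge, four diamonds with tips $d_i,\bar d_i$ ($i=1,\dots,4$), and another edge.

\smallskip\noindent\textsc{Step 1:} Compose in series two blocks for each triple, followed by a diamond with tips $d_X,\bar d_X$ for each variable $X$. Join a new vertex to both ends of this chain. The result is the biconnected graph $S$.

\smallskip\noindent\textsc{Step 2:} For each block of a triple $(X,Y,Z)$, add the \emph{local} chords $vd_1$, $v\bar d_2$, $ud_3$, $u\bar d_4$, and the chords $d_1d_X$, $d_2d_Y$, $d_3d_Y$, $d_4d_Z$.

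\begin{theorem}\label{th:bic}
If $S$ is spanning and biconnected, deciding whether \GS\ has a straight-line compatible drawing is NP-complete. Every positive instance has a compatible grid drawing of area $2^{O(n\log n)}$.
\end{theorem}

\begin{proof}
Lemma~\ref{le:np} gives the area bound and a certificate of polynomial size. Algorithm~\textsc{Diamond-Chain} runs in linear time, and we show that it is a correct reduction.

\smallskip\noindent\textsc{From a drawing to an assignment.} In every embedding of $S$ on the sphere, the faces are the triangles of the diamonds and two \emph{large} faces. Each diamond has one tip on each large face. Let $X$ be true if $d_X$ is on the first large face. The ends of a chord share a face, so in each block $d_1,d_2,d_3,d_4$ are on the same large faces as $d_X,d_Y,d_Y,d_Z$, respectively.

A local chord cuts from its large face a \emph{pocket}, bounded by the chord and a path of the block. Local chords of different blocks do not alternate along a face, so, being segments, they do not cross. Hence the triangles and pockets of one block are disjoint from those of any other.

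Suppose that $X=Y=Z$ for some triple, and consider one of its blocks. Each large face contains a local chord at $u$ and a local chord at $v$, and their ends alternate. So every angle of $S$ at a vertex of the block other than $u,v$ lies in a triangle or a pocket of the block. The convex hull of the block has a corner other than $u,v$, and a ray leaving the hull there meets no edge or local chord of the block. Thus a triangle or pocket of the block contains the point at infinity. This cannot hold for both blocks of the triple.

\smallskip\noindent\textsc{From an assignment to a drawing.} Give the joints consecutive even abscissae, and give the tips of each diamond the odd abscissa between its joints. Call $d_X$ \emph{upper} if $X$ is true and \emph{lower} otherwise. Give each $d_i$ the type of the tip $d_X$ joined to it, and give each $\bar d$ the type opposite to that of $d$. Each chord inherits the type of its tips. A chord \emph{spans} the joints strictly between its ends.

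We choose joints $c_1,c_2,\dots$ such that every chord spans one of them, and all chords whose first spanned joint in this list is $c_k$ have the same type. Begin with the left joints of the variable diamonds, from right to left. This takes care of the non-local chords. In a block with $Y\ne Z$, the two chords at $u$ have the same type. Take the left joint of the first diamond, which no other local chord spans, and then the left joints of the second and third diamonds. In every other block $X\ne Y$, and we proceed symmetrically.

Identify each joint with its abscissa, and place all vertices of the chain on the graph of
\[
x\mapsto\sum_k\sigma_k\,\varepsilon^k\,|x-c_k| ,
\]
where $\sigma_k=1$ if the chords assigned to $c_k$ are upper, and $\sigma_k=-1$ otherwise. Between the ends of a chord assigned to $c_k$, the earlier terms are affine, and for small $\varepsilon$ the $k$-th term dominates the later ones. So the upper chords run strictly above the chain, and the lower chords strictly below it. Move the upper tips slightly up and the lower tips slightly down, and put the remaining vertex high above the chain. The resulting drawing is compatible. \qed
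\end{proof}

\section{Conclusions and Open Problems}\label{se:concl}

For a spanning subgraph $S$, deciding whether a straight-line compatible drawing exists is polynomial if $S$ is triconnected~\cite{abd}, NP-complete if $S$ is biconnected, and \ER-complete if $S$ is connected, even if it is a tree. Our trees are shallow, but their apices have unbounded degree, and the reduction relies on this. Two questions remain.

\begin{openproblem}
What is the complexity of the problem for spanning trees of bounded degree, and in particular for binary trees?
\end{openproblem}

\begin{openproblem}
Spanning trees of radius one always give positive instances, and radius five is \ER-hard. What is the smallest radius for which the problem is hard?
\end{openproblem}

\end{document}
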